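\documentclass[12pt]{article}
\usepackage{latexsym, amssymb, amsmath}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\sys}{\operatorname{sys}}
\newenvironment{pf}[1][Proof]{\noindent\textsl{#1: }}{\hfill$\Box$\vskip8pt}
\begin{document}
\title{\textbf{Pencils of Curves with Large Systole\\ and Divisors of Small Slope}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
Severi's question whether $\M_g$ is unirational leads to the problem of deciding which curves move in a pencil. By the work of Harris, Mumford and Eisenbud (\cite{HM}, \cite{EH}), the general curve of genus $g\geq 23$ does not. Farkas proved in \cite{F1} that the Kodaira dimension of $\M_{23}$ is at least $2$, and he used explicit families of curves to find pieces of the base locus of the multicanonical systems. Since then $\M_g$ has been shown to be of general type for $g=19,20,22,23$ (see \cite{FJP}, \cite{F2}) and uniruled for $g=16$ (see \cite{FV}). For large genus, Bakker and Grushevsky \cite{BG} proved that the least slope of an effective divisor on $\Mb_g$ has order $(\log g)^{-2}$.

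The divisors of \cite{BG} are obtained by counting sections, so one would like to know which curves lie in their base loci. Hyperbolic geometry suggests an answer. The upper bound in \cite{BG} rests on Weil--Petersson volumes, and the lower bound comes from pinching an annulus whose modulus is not too small. One may therefore expect that the base locus of a fixed big class $s\lambda-\delta$ consists of curves with a short closed geodesic. One may also expect that a curve without short geodesics cannot move in a semistable pencil.

We show that both expectations are false. Write $\sys(C)$ for the \textsl{systole} of $C$, the length of a shortest closed geodesic in the hyperbolic metric. One always has $\sys(C)\leq 2\log(4g-2)$, and Cai \cite{Ca} has found curves with $\sys(C)\geq (1-o(1))\log g$ in every large genus. Our main result is the following:

\begin{thm}
Let $\varepsilon>0$. For every sufficiently large $g$ there are a surface $X$ of general type and a non-isotrivial semistable fibration $X\rightarrow\PP^1$ of genus $g$, with $\delta>4\lambda$, which has a smooth fibre $C$ satisfying
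$$\sys(C)\geq \Bigl(\frac12-\varepsilon\Bigr)\log g .$$
If $g$ is odd, $X$ is spin. Moreover, $[C]$ lies on a uniruled subvariety of $\Mb_g$ of dimension greater than $g$ which is contained in every effective divisor of slope at most $4$.
\end{thm}

For spin surfaces the number $4$ cannot be improved. This follows from a slope inequality which involves the hyperbolic geometry of a single fibre.

\begin{thm}
Let $f:X\rightarrow B$ be a semistable fibration of genus $g\geq 2$ having a smooth fibre of systole $\ell$. For every line bundle $\mathcal L$ on $X$ of degree $g-1$ on the fibres,
$$\delta-4\lambda\ \leq\ -(\omega_f-2\mathcal L)^2+\frac{2\,\omega_f^2}{\log\cosh(\ell/4)} .$$
Let $s(\ell)$ be the supremum of $\delta/\lambda$ over all non-isotrivial semistable fibrations with spin total space and with a fibre of systole at least $\ell$. Then
$$4<s(\ell)\leq 4+\frac{16}{\log\cosh(\ell/4)} .$$
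\end{thm}

These results fall short of the main questions in the subject. They do not determine the Kodaira dimension of any further $\M_g$, and they give no criterion for a curve to lie outside a base locus. We also do not prove that $4$ is optimal without the spin hypothesis.

The ingredients have well-known sources. Families of covers with moving branch points go back to Kodaira \cite{Ko}. Congruence subgroups were used to produce large systoles by Buser and Sarnak \cite{BS}, and the method of filling in cusps is that of Brooks \cite{Br}. The estimate for $h^0$ in Section 5 is an elementary case of the limit multiplicity argument of DeGeorge and Wallach \cite{DW}, and the bound for direct images is in the spirit of Xiao \cite{X}. The new point in Theorem 1 is that a curve of large systole can carry a pencil with two fibres whose points are all very far apart. A double cover branched at these points still has large systole. Yet when the two fibres move in the pencil, the number of collisions of branch points is proportional to the genus.

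\section{Slopes, base loci and systoles}
We work over $\mathbb C$. A \textsl{semistable fibration} is a morphism $f:X\rightarrow B$ from a smooth projective surface to a smooth curve, whose fibres are connected nodal curves of genus $g\geq2$ containing no $(-1)$-curves. Its relative dualizing sheaf $\omega_f$ is nef. We write $\lambda=\deg f_*\omega_f$ and $\delta$ for the number of nodes in the fibres. Then
\begin{equation}
\omega_f^2=12\lambda-\delta ,
\end{equation}
the signature of $X$ is $4\lambda-\delta$, and $f$ is non-isotrivial if and only if $\lambda>0$.

The slope of an effective divisor $D$ on $\Mb_g$ of class $a\lambda-\sum b_i\delta_i$, with $b=\min b_i>0$, is $a/b$. Suppose that this slope is at most $4$, and that $f$ satisfies $\delta>4\lambda$. Then
\begin{equation}
D\cdot B\leq b(4\lambda-\delta)<0,
\end{equation}
so $D$ contains the moduli point of every fibre of $f$. This is the argument used for the canonical class in \cite{F1}, Section 6.

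We need two lower bounds for systoles.

\begin{prop}
Let $\pi:C\rightarrow Z$ be a non-constant map of smooth projective curves of genus at least $2$. Suppose that $\sys(Z)\geq L$ and that any two branch points of $\pi$ are at distance at least $L$ in $Z$. Then $\sys(C)\geq L$.
\end{prop}
\begin{pf}
Let $\gamma$ be a loop in $C$ of length less than $L$. By the Schwarz lemma, $\pi(\gamma)$ also has length less than $L$, so it lies in an open ball $U$ of radius $L/2$. This ball is an embedded disc and contains at most one branch point. Hence every component of $\pi^{-1}(U)$ is a disc, and $\gamma$ is contractible.
\end{pf}

Near a cusp of a hyperbolic surface $Y$ there is a coordinate $q=e^{-t+i\theta}$ in which $ds_Y^2=(dt^2+d\theta^2)/t^2$. By the \textsl{horoball of length} $m$ we mean the region $t>2\pi/m$, whose boundary has length $m$. The next statement is a form of the comparison theorem of \cite{Br}.

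\begin{prop}
For each $\varepsilon\in(0,1)$ there is a constant $\ell_0$ with the following property. Let $Y$ be a complete hyperbolic surface of finite area, $Z$ its compactification, and $R>0$. Suppose that all closed geodesics of $Y$ have length at least $R$, and that the cusps have disjoint embedded horoballs of length $n\geq\ell_0e^R$. Then $Z$ has genus at least $2$, and
\begin{equation}
ds_Z\geq(1-\varepsilon)\,ds_Y\quad\mbox{outside the horoballs of length }\ell_0 .
\end{equation}
Furthermore, $\sys(Z)$ and the distance between any two points of $Z-Y$ are at least $(1-\varepsilon)R$.
\end{prop}
\begin{pf}
Fix a smooth function $\chi$ which is $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$, and put $t_0=2\pi/\ell_0$. Define
$$u=\chi(t/t_0)\log\frac{t}{\sinh t}$$
on the horoballs, and $u=0$ elsewhere. For $t\geq2t_0$ we have $e^uds_Y=2|dq|/(1-|q|^2)$, so $e^uds_Y$ extends to a smooth conformal metric on $Z$. Its curvature is $-1$, except for $t_0\leq t\leq 2t_0$, where it equals
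$$-e^{-2u}(1+t^2u'')=-1+O(t_0^2).$$
Choose $\ell_0$ so large that the curvature is everywhere at most $-(1-\varepsilon)^2$. Then $Z$ has genus at least $2$, and the Ahlfors--Schwarz lemma gives $ds_Z\geq(1-\varepsilon)e^uds_Y$. This proves (3).

By (3), a path in $Z$ from a horoball of length $\ell_0$ to the complement of the corresponding horoball of length $n$ has length at least
$$(1-\varepsilon)\log(n/\ell_0)\geq(1-\varepsilon)R.$$
This gives the assertion on distances.

Now let $\gamma$ be a loop in $Z$ of length less than $(1-\varepsilon)R$. If $\gamma$ meets a horoball of length $\ell_0$, it stays inside the filled-in horoball of length $n$, which is a disc. Otherwise $\gamma$ has length less than $R$ in $Y$, so its class in $\pi_1(Y)$ is trivial or parabolic. In both cases $\gamma$ is contractible in $Z$.
\end{pf}

\section{A pencil with two sparse fibres}
We fix $\varepsilon\in(0,1)$ and the constant $\ell_0$ of Prop.~2.2. For a prime $N\geq\max(5,\ell_0)$ we put
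$$G=PSL_2(\mathbb F_N),\qquad d=|G|=\frac{N(N^2-1)}2,\qquad R=4\log\frac N2,\qquad L=(1-\varepsilon)R .$$

\begin{prop}
Let $n\geq N^5$ be a multiple of $N$. There is a smooth curve $Z$ of genus $h$, with $2h-2=d(n/2-2)$, and a $G$-cover $z:Z\rightarrow\PP^1$ such that:
\begin{itemize}
\item[a.] $z$ is branched exactly over the set $\mu_n$ of $n$-th roots of unity, with ramification index $2$;
\item[b.] $\sys(Z)\geq L$;
\item[c.] the $2d$ points of $z^{-1}\{0,\infty\}$ are at mutual distance at least $L$.
\end{itemize}
\end{prop}
\begin{pf}
The group $\Gamma_0(2)\subseteq PSL_2(\mathbb Z)$ has genus $0$, two cusps, and a single elliptic point, of order $2$. Choose a coordinate $w$ on $X_0(2)$ which takes the values $0,\infty$ at the cusps and $1$ at the elliptic point. Reduction modulo $N$ and the map $\Gamma_0(2)\rightarrow\pi_1(\mathbb C^*)=\mathbb Z$ induced by $w$ give a homomorphism
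$$\Gamma_0(2)\longrightarrow G\times\mathbb Z/n .$$
It is surjective, because it maps onto both factors and $G$ is simple and non-abelian. Its kernel $\Gamma$ is contained in $\Gamma(N)$, hence is torsion free.

Let $Y=\mathbb H/\Gamma$ and let $Z$ be its compactification. Then $Z/G$ is the projective line with coordinate $z$, where $z^n=w$. The two parabolic generators of $\Gamma_0(2)$ have order $N$ in $G$ and order $n$ in $\mathbb Z/n$, hence order $n$ in the product. So $z$ is unramified over $0$ and $\infty$. The elliptic generator has order $2$ in $G$ and is trivial in $\mathbb Z/n$. This proves a., and the Riemann--Hurwitz formula gives the genus.

A hyperbolic element of $\Gamma(N)$ has trace congruent to $\pm2$ modulo $N^2$. Its translation length $l$ therefore satisfies $2\cosh(l/2)\geq N^2-2$. Hence $e^{l/2}\geq N^2/4$, that is, $l\geq R$.

The translates of $\{\operatorname{Im}\tau>1\}$ under $PSL_2(\mathbb Z)$ are pairwise disjoint or equal, and the cusps of $\Gamma$ have widths $n$ and $2n$. So $Y$ has disjoint embedded horoballs of length $n$. Since $n\geq N^5\geq\ell_0e^R$ and $Z-Y=z^{-1}\{0,\infty\}$, assertions b.\ and c.\ follow from Prop.~2.2.
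\end{pf}

In order to reach every genus, we shall use some additional branch points.

\begin{prop}
Let $1\leq e\leq dN/2$. There are points $p_1,\ldots,p_{2e}\in Z$, with $z(p_j)\notin\mu_n\cup\{0,\infty\}$, such that these points and those of $z^{-1}\{0,\infty\}$ are at mutual distance at least $L-1$.
\end{prop}
\begin{pf}
Enlarge $z^{-1}\{0,\infty\}$ to a maximal set $S$ of points at mutual distance at least $L$. The balls of radius $L$ centred on $S$ cover $Z$, and each has area at most $\pi e^L\leq\pi N^4/16$. The area of $Z$ is $4\pi(h-1)=\pi d(n-4)$. Therefore
$$|S|\geq\frac{16d(n-4)}{N^4}\geq d(N+2)\geq 2d+2e .$$
Choose $2e$ of the added points, and move each by less than $1/2$ so as to avoid the finite set $z^{-1}(\mu_n)$.
\end{pf}

\section{Rational curves through points of large systole}
In this section we prove Theorem 1. We keep the notation of Section 3.

\subsection{A family of double covers}
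Let $A=z^*\OO_{\PP^1}(1)$ and $v=d+e$. Choose a line bundle $M$ of degree $v$ on $Z$ such that
$$M^{\otimes2}\cong A^{\otimes2}(p_1+\cdots+p_{2e}).$$
Put $T=\mu_n\cup\{z(p_1),\ldots,z(p_{2e})\}$, a finite subset of $\mathbb C^*$. Let $a(s)$ and $b(s)$ be general rational functions of degree $4$ subject to $a(0)=0$ and $b(0)=\infty$. Then no critical value of $a$ or $b$ lies in $T$. Moreover, the graphs of $a$ and $b$ meet transversally, at points where the common value is not in $T$.

On $Z\times\PP^1$ we consider the divisor
$$\mathcal B=\{z=a(s)\}+\{z=b(s)\}+\sum_{j=1}^{2e}\{p_j\}\times\PP^1\ \in\ \bigl|(M\boxtimes\OO(4))^{\otimes2}\bigr| .$$
Let $\pi:X'\rightarrow Z\times\PP^1$ be the associated double cover, $X$ the minimal resolution of $X'$, and $f:X\rightarrow\PP^1$ the projection to the $s$-line.

\begin{prop}
The map $f$ is a semistable fibration of genus $g$, where $g-1=2h-2+v$. Its invariants are
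$$\lambda=4(h-1+v),\qquad \delta=4\lambda+16v .$$
The surface $X$ is of general type, and it is spin if $g$ is odd.
\end{prop}
\begin{pf}
Let $(x,s)$ be a point of $\mathcal B$. Suppose first that $z(x)\in\mu_n$. Then $x$ is none of the $p_j$, and exactly one of $a(s),b(s)$ equals $z(x)$. The function in question is unramified at $s$. So $\mathcal B$ is smooth at $(x,s)$ and simply tangent to the fibre $Z\times\{s\}$.

Suppose next that $z(x)\notin\mu_n$. Then $z$ is unramified at $x$, and every branch of $\mathcal B$ through $(x,s)$ is smooth and transversal to the fibre. By the choice of $a$ and $b$ there are at most two such branches, and two branches meet transversally.

Thus $\mathcal B$ is nodal, and it meets each fibre with multiplicity at most $2$ at every point. It follows that $X'$ has only $A_1$-singularities and that the fibres of $X'\rightarrow\PP^1$ are nodal. They are connected because $\deg M>0$. We have
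$$\omega_{X'/\PP^1}=\pi^*\bigl((K_Z\otimes M)\boxtimes\OO(4)\bigr).$$
This bundle is ample, so the fibres are stable curves with $g-1=\deg(K_Z\otimes M)$. Hence $f$ is semistable, and $\omega_f$ is the pull-back of $\omega_{X'/\PP^1}$. We obtain $\omega_f^2=16(g-1)$ and
$$f_*\omega_f=\bigl(H^0(K_Z)\otimes\OO\bigr)\oplus\bigl(H^0(K_Z\otimes M)\otimes\OO(4)\bigr).$$
So $\lambda=4(h-1+v)$, and (1) gives $\delta-4\lambda=8\lambda-\omega_f^2=16v$.

Finally, $K_X$ is the pull-back of $(K_Z\otimes M)\boxtimes\OO(2)$. This bundle is ample on $Z\times\PP^1$, and it is a square when $g-1$ is even.
\end{pf}

\subsection{The choice of the parameters}
\begin{pf}[Proof of Theorem 1]
We may assume $\varepsilon<1/2$. Let $g$ be large.

\noindent\textbf{Step 1)} \textit{The construction can be made in genus $g$.}
Choose a prime $N$ with $g^{1/8}/2\leq N\leq g^{1/8}$. Let $n$ be the largest multiple of $N$ such that $d(n/2-1)\leq g-2$. Since $dN^5/2\leq N^8/4\leq g/4$, we have $n\geq N^5$. Put
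$$e=g-1-d(n/2-1).$$
This is an integer because $d$ is even, and the choice of $n$ gives $1\leq e\leq dN/2$. So Prop.~3.1 and Prop.~3.2 apply. Since $2h-2+d+e=g-1$, the fibration $f$ of Prop.~4.1 has genus $g$. It is non-isotrivial and satisfies $\delta>4\lambda$.

\noindent\textbf{Step 2)} \textit{The fibre over $s=0$ has large systole.}
This fibre $C$ is a double cover of $Z$, branched at the distinct points of $z^{-1}\{0,\infty\}\cup\{p_1,\ldots,p_{2e}\}$. By Prop.~2.1, Prop.~3.1 and Prop.~3.2,
$$\sys(C)\geq L-1\geq(1-\varepsilon)\Bigl(\frac12\log g-4\log4\Bigr)-1 .$$
For large $g$ this is at least $(\frac12-\varepsilon)\log g$.

\noindent\textbf{Step 3)} \textit{The pencil moves in a large family.}
The deformation space of the map $z:Z\rightarrow\PP^1$ is smooth of dimension $2h-2+2d$. Hence the data $(Z,z,p_1,\ldots,p_{2e},M)$ vary, effectively up to finite ambiguity, in an irreducible algebraic family $H$ of dimension
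$$2h-2+2d+2e=g-1+v.$$
The conditions used in Prop.~4.1 are open, once $\mu_n$ is replaced by the branch locus of $z$. After shrinking $H$, every point of $H$ therefore gives a semistable pencil with the same $\lambda$ and $\delta$.

Let $\mathcal U\subseteq\Mb_g$ be the closure of the union of these pencils. It is irreducible and uniruled, and it contains $[C]$. By (2), it lies in every effective divisor of slope at most $4$.

Consider the map $H\rightarrow\mathcal U$ given by the fibre over $s=0$. This fibre has finitely many involutions, so it determines $Z$, $M$ and the branch divisor up to finitely many choices. The branch divisor determines the points $p_j$ and the divisor of $z$ up to finitely many choices. The divisor of $z$ determines $z$ up to a scalar. So the fibres of $H\rightarrow\mathcal U$ have dimension at most $1$, and $\dim\mathcal U\geq g-2+v>g$.
\end{pf}

\subsection{Ample curves}
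The fibres of $f$ have self-intersection zero. A variation of the construction shows that positive self-intersection does not force a short geodesic either.

\begin{prop}
For infinitely many $g$ there is a product of two curves of genus at least $2$ which contains a smooth curve $C$ of genus $g$, such that $|C|$ is ample and base point free and $\sys(C)\geq\frac18\log g$.
\end{prop}
\begin{pf}
Take $\varepsilon=1/10$ and $n=N^{25}$ in Prop.~3.1, so that $n\geq\ell_0e^{6R}$. In the horoball at one cusp over $z=0$, choose a point $x_j$ on the horocycle of length $\ell_0e^{(j-1)R}$, for $j=1,\ldots,6$.

The group $G$ permutes the cusps over $0$ simply transitively. A path joining two distinct points of $\bigcup_jGx_j$ must therefore cross an annulus between two horocycles whose lengths are at least $\ell_0$ and have ratio $e^R$. By (3), such a path has length at least $L$.

Let $W\rightarrow\PP^1$ be the double cover branched at the six points $z(x_j)$, and put
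$$C=Z\times_{\PP^1}W\subseteq Z\times W .$$
Then $C\in|A\boxtimes K_W|$, which is ample and base point free. The curve $C$ is a smooth double cover of $Z$ branched along $\bigcup_jGx_j$. So $\sys(C)\geq L=3.6\log(N/2)$ by Prop.~2.1. Its genus satisfies $g-1=d(n/2+1)$, hence $g\leq N^{28}$. The result follows for all large primes $N$.
\end{pf}

\section{A slope inequality depending on one fibre}
In this final section we prove Theorem 2. The systole enters through the following bound on special linear series.

\begin{prop}
Let $C$ be a smooth curve of genus $g\geq2$ and systole $\ell$. For every line bundle $\mathcal L$ of degree $g-1$ on $C$,
$$h^0(C,\mathcal L)\leq\frac{g-1}{2\log\cosh(\ell/4)} .$$
\end{prop}
\begin{pf}
Give $\mathcal L$ a Hermitian metric whose curvature is half that of the hyperbolic metric on $K_C$. Fix $p\in C$. The ball of radius $\ell/2$ about $p$ is isometric to the disc $|\zeta|<r=\tanh(\ell/4)$, with area form $4\,dx\,dy/(1-|\zeta|^2)^2$, where $\zeta=x+iy$. On this disc $\mathcal L$ has a holomorphic frame of squared norm $1-|\zeta|^2$.

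Let a section $\sigma$ be represented in this frame by the function $\phi$. The mean value inequality gives
$$\|\sigma\|_{L^2}^2\geq|\phi(0)|^2\int_{|\zeta|<r}\frac{4\,dx\,dy}{1-|\zeta|^2}=8\pi\log\cosh(\ell/4)\,|\sigma(p)|^2 .$$
The sum $\sum_i|\sigma_i(p)|^2$ is the same for all orthonormal bases $(\sigma_i)$ of $H^0(C,\mathcal L)$, and we may choose a basis in which at most one member is nonzero at $p$. So this sum is at most $1/(8\pi\log\cosh(\ell/4))$. Now integrate over $C$, which has area $4\pi(g-1)$.
\end{pf}

\begin{prop}
Let $f:X\rightarrow B$ be a semistable fibration of genus $g$, and let $\mathcal L$ be a line bundle on $X$ such that $f_*\mathcal L$ has rank $r$. Then
$$\deg f_*\mathcal L\leq r\,\frac{\omega_f\cdot\mathcal L}{2g-2} .$$
\end{prop}
\begin{pf}
We may assume $r>0$. Let $V\subseteq f_*\mathcal L$ be the first step of the Harder--Narasimhan filtration, and let $\mu$ be its slope. The bundle $\operatorname{Sym}^mV$ is semistable, and it maps non-trivially to $f_*\mathcal L^{\otimes m}$. The image therefore has slope at least $m\mu$.

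Put $k=\lfloor m\mu\rfloor-g(B)$. By Riemann--Roch on $B$, the bundle $\mathcal L^{\otimes m}(-kF)$ has a nonzero section, where $F$ is a fibre. Since $\omega_f$ is nef, $m\,\omega_f\cdot\mathcal L\geq k(2g-2)$. Letting $m\rightarrow\infty$, we get $\mu\leq\omega_f\cdot\mathcal L/(2g-2)$. Finally, $\deg f_*\mathcal L\leq r\mu$.
\end{pf}

\begin{pf}[Proof of Theorem 2]
Put $\mathcal L'=\omega_f\otimes\mathcal L^{-1}$. The bundles $f_*\mathcal L$ and $f_*\mathcal L'$ have the same rank $r$. By semicontinuity and Prop.~5.1,
$$r\leq\frac{g-1}{2\log\cosh(\ell/4)} .$$
The Grothendieck--Riemann--Roch theorem and (1) give
$$\deg f_*\mathcal L-\deg R^1f_*\mathcal L=\lambda+\frac{\mathcal L\cdot(\mathcal L-\omega_f)}2=\frac{\delta-4\lambda+(\omega_f-2\mathcal L)^2}8 .$$
By relative duality, the quotient of $R^1f_*\mathcal L$ by its torsion is dual to $f_*\mathcal L'$. Hence $-\deg R^1f_*\mathcal L\leq\deg f_*\mathcal L'$. Applying Prop.~5.2 to $\mathcal L$ and to $\mathcal L'$, we obtain
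$$\frac{\delta-4\lambda+(\omega_f-2\mathcal L)^2}8\ \leq\ \frac{r\,\omega_f^2}{2g-2}\ \leq\ \frac{\omega_f^2}{4\log\cosh(\ell/4)} .$$
This is the first assertion.

If $X$ is spin, then $K_X$ is a square in $\operatorname{Pic}(X)$. So is $f^*K_B$, and we can take $\mathcal L$ with $\mathcal L^{\otimes2}=\omega_f$. When $\delta\geq4\lambda$ we have $\omega_f^2\leq8\lambda$, and the upper bound for $s(\ell)$ follows. The lower bound $s(\ell)>4$ is Theorem 1 in large odd genus.
\end{pf}

\noindent\textbf{Remark: } By \cite{BG}, effective divisors of slope at most $4$ exist on $\Mb_g$ for all large $g$. Their intersection is thus a proper closed subset. Theorem 1 shows that it contains curves whose systole is asymptotically at least a quarter of the largest possible value. It remains to decide whether the same phenomenon occurs for some fixed slope greater than $4$. By Theorem 2, fibrations of spin surfaces cannot exhibit it.

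\end{document}
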